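\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\d{\mathrm{d}}
\def\p{{\mathbb P}}
\def\e{{\mathbb E}}
\def\G{{\mathcal G}}
\def\F{{\mathcal F}}
\def\N{{\mathsf G}}
\def\one{{\bf 1}}

\begin{document}

\centerline{\large\bf Loop soups on metric graphs}
\centerline{\large\bf conditioned on their occupation field}

\bigskip\bigskip

{\leftskip=2truecm \rightskip=2truecm \baselineskip=15pt \small

\noindent{\slshape\bfseries Summary.} A\"id\'ekon, Hu and Shi described the Brownian loop soup on the real line conditioned on its occupation field, and asked for a description on metric graphs. On graphs with cycles, one was available only at intensity $1/2$. We give one on every compact metric graph and at every intensity, including the case of a single Brownian motion. The conditional law of the edge crossings is an explicit product, in which the field $f$ enters only through the integrals of $1/f$ over the edges. Given these finitely many numbers, a space-time transformation of the loops is independent of $f$. In time, the conditioned path comes from a Bass--Burdzy flow on the graph, whose drift is the logarithmic derivative of a partition function. We also find how the flow restarts when the field is used up at a point, which determines the path over its whole lifetime.

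}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

A Brownian loop soup is a Poissonian collection of Brownian loops. On the line, or on a metric graph, the local times of the loops add up to a continuous function, the occupation field. The problem of recovering the loops from this field starts with the works of Aldous \cite{aldous} and of Warren and Yor \cite{wy} on a single Brownian path. Aldous identified the genealogy of the conditioned path with a time-changed Kingman coalescent. Warren and Yor found a space-time transformation of the path, the burglar, which is independent of the field. Warren \cite{warren} then expressed the burglar through the flow of Bass and Burdzy \cite{bb}, and Lupu, Sabot and Tarr\`es \cite{lst21} obtained a similar description at intensity $\frac12$.

A\"id\'ekon, Hu and Shi \cite{ahs} treated every intensity $\frac\delta2$ on the line. They proved that the burglars are independent of the field (their Theorem II). They also proved that one of the burglars, until it first uses up the field at some point, comes from the Bass--Burdzy flow with parameters $(\frac\delta2-1,\frac\delta2)$ (their Theorem III). The picture on the line has since been completed. Dremaux \cite{dremaux} constructs the burglars for all times from a driving process and characterizes them by axioms. Wang \cite{wang} relates the other burglar of \cite{ahs} to a perturbed flow. On trees, Li and Zheng \cite{lz} solve the problem at all intensities by means of jump processes. They announce a sequel on general discrete graphs, which to our knowledge has not appeared.

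On graphs with cycles, the known results concern the intensity $\frac12$, where the field is the square of a Gaussian free field. See \cite{werner,st,lst19} for discrete graphs and A\"id\'ekon \cite{elie} for metric graphs; the authors of \cite{lst21} also indicate that their flow extends to metric graphs. At other intensities the field has in general no spatial Markov property, and the question is raised at the end of the introduction of \cite{ahs}. The purpose of this paper is to answer it.

\bigskip

Let $\G$ be a compact connected metric graph, with vertex set $V$ and edge set $E$. An edge $e$ is an open interval of length $\rho_e$. Any point may be declared a vertex, so we assume that there are no self-loops or multiple edges. Brownian motion on $\G$ leaves a vertex along each edge with the same probability. Its local times $L(t,z)$ are taken with respect to length and are jointly continuous. It is killed at rate $k_v\in[0,\infty]$ per unit of local time at $v\in V$. We fix $\delta\ge0$ and write $\alpha:=\frac\delta2$. The normalization is such that the soup of intensity $\alpha$ on a half-line has a ${\rm BESQ}^\delta_0$ occupation field. We consider two settings.

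\begin{itemize}
\item[(S)] Here $\delta>0$, $k\not\equiv0$, and $f$ is the occupation field of the loop soup of intensity $\alpha$ on $\G$. We put $\alpha_v:=\alpha$ for all $v$.
\item[(P)] We fix a root $o\in V$, a point $x\in V$ and $b>0$. A Brownian motion $X$ runs from $x$ until $\tau:=\inf\{t: L(t,o)>b\}$, and is conditioned to survive until then (an event assumed to have positive probability). We let $f$ be the sum of $L(\tau,\cdot)$ and of the field of an independent soup of intensity $\alpha$ on $\G\setminus\{o\}$. We put $\alpha_o:=0$, and $\alpha_v:=\alpha$ for $v\ne o$.
\end{itemize}

\noindent Setting (P) is that of the inversion of the Ray--Knight identity. For $\delta=0$ it is a single Brownian motion.

The {\it skeleton} $\omega$ records the successive end-to-end crossings of edges. It is a finite multiset of unrooted oriented discrete loops, together with a walk from $x$ to $o$ in setting (P), where the loops avoid $o$. Let $N_e$ be the number of crossings of $e$ and $N_v$ the number of visits to $v$ in $\omega$. If the loop $\gamma$ occurs $n_\gamma$ times and is invariant under $J_\gamma$ rotations, set
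$$
\chi(\omega):=\prod_\gamma \frac{1}{n_\gamma!}\Big(\frac{\alpha}{J_\gamma}\Big)^{n_\gamma}.
$$
Let $V_f$ be the set of vertices where $f>0$, let $E_f$ be the set of edges on whose closure $f>0$, and put $\ell_e:=\int_e \d z/f(z)$. For $\kappa\ge0$ and $r,r'\ge0$ with $r+r'>0$, define
\begin{equation}\label{eq:phi}
\phi_\kappa(r,r'):=2e^{-r'/2}\sum_{j\ge0}(-1)^j\frac{\Gamma(\kappa+j)}{j!}\sinh\big((\kappa+2j)r'\big)\,e^{-(\kappa+2j)^2(r+r')/2},
\end{equation}
and $w_\kappa(\ell):=\phi_\kappa(0,\ell)$. For $\kappa=j=0$, the product $\Gamma(\kappa)\sinh(\kappa r')$ is read as $r'$. We agree that $1/\Gamma(0)=0$.

\bigskip
{\noindent\bf Theorem I (Theorem \ref{t:skeleton}).} {\it In both settings, conditionally on $f$, the skeleton lies in the graph $(V_f,E_f)$, and it equals $\omega$ with probability proportional to}
\begin{equation}\label{eq:W}
W(\omega):=\chi(\omega)\prod_{e\in E_f}w_{\alpha+N_e}(\ell_e)\prod_{v\in V_f}\frac1{\Gamma(\alpha_v+N_v)} .
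\end{equation}

\bigskip

Since $V$ may contain any finite set, this determines the whole conditional law. The formula involves neither the values $f(v)$, nor the lengths $\rho_e$, nor the killing. This leads to the extension of Theorem II of \cite{ahs}. Let $\N_f$ be the component of $o$ in $\{f>0\}$, with the length element $\d z/f(z)$. The burglars are the path and the loops of this component, viewed in $\N_f$ and run with the clock $\int \d s/f^2$.

\bigskip
{\noindent\bf Theorem II (Theorem \ref{t:burglar}).} {\it Let $\delta>0$. The conditional law of the burglars given $f$ depends only on the metric graph $\N_f$.}
\bigskip

We turn to the description in time, in setting (P). Let $\lambda_t:=f-L(t,\cdot)$ be the remaining field. We call $t$ an {\it exhaustion time} if $\lambda_t(X_t)=0$. Let $Z(x)$ be the sum of the weights \eqref{eq:W}; it extends to a smooth function of a point inside an edge, see \eqref{eq:Z}. The {\it Bass--Burdzy particle} moves on a graph in which the edge that it occupies grows at unit speed. Its distance $r$ to an end of that edge solves
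\begin{equation}\label{eq:sde}
\d r_u=\d B_u+\Big(\frac12+\partial_r\log Z\Big)\d u ,
\end{equation}
and at vertices it behaves like Walsh's Brownian motion. It drives a flow of homeomorphisms $\Psi_u$ from the initial graph to the current one.

\bigskip
{\noindent\bf Theorem III (Theorem \ref{t:flow}).} {\it Let $\delta\ge0$. Conditionally on $f$, the position of $X_t$ in the graph $\N_{\lambda_t}$ is, up to the first exhaustion time, a time-change of the Bass--Burdzy particle $(\xi_u,\,u\ge0)$. The burglar is a time-change of $\Psi_u^{-1}(\xi_u)$.}
\bigskip

On a tree the drift in \eqref{eq:sde} is constant, and we recover the parameters $(\frac\delta2-1,\frac\delta2)$ of \cite{ahs}. With cycles it depends in general on all the edge lengths. When $\delta\ge2$, the first exhaustion time is $\tau$. When $\delta<2$, the path may cut a cycle, and it then has to choose a side.

\bigskip
{\noindent\bf Theorem IV (Theorem \ref{t:restart}).} {\it Let $\delta<2$. Suppose that the particle stays forever in an edge of a cycle. If $\delta\neq1$, it recedes from the two ends at speeds $1-\frac\delta2$ and $\frac\delta2$, and $X$ next visits the end corresponding to $1-\frac\delta2$. If $\delta=1$, the end is chosen by a fair coin. With the restarting rules of Section \ref{s:restart}, the successive flows determine the conditional law of $X$ on the whole of $[0,\tau]$.}
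\bigskip

For $\delta<2$ we thus use countably many flows rather than a single driving process. We do not consider the negative intensities of \cite{dremaux}.

The proofs rest on one computation for squared Bessel bridges. It replaces the spatial Markov property, and it provides exponential martingales which identify the driving process without the renewal argument of \cite{ahs}. The change of scale by $1/\lambda_t$ is taken from \cite{warren,lst21,ahs}, and the viewpoint of a space which stretches is that of \cite{dremaux}. Radon--Nikodym martingales were used to invert the Ray--Knight identity in \cite{st}, and crossing numbers in \cite{werner,elie,lz}.

\bigskip

The plan is the following. Section \ref{s:bridges} contains the computation on one edge. Theorems I and II are proved in Section \ref{s:disintegration}. The particle and its flow are defined in Section \ref{s:particle}. Sections \ref{s:link} and \ref{s:restart} give the proofs of Theorems III and IV.

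\section{Squared Bessel bridges}\label{s:bridges}

In this section we work on one edge, identified with $[0,\rho]$. Let $\mu\ge0$ be a continuous function on it. The Laplace transform of a finite measure $m$ on nonnegative continuous functions is $\widehat m:=\int\exp(-\frac12\int_0^\rho g\mu)\,m(\d g)$. Let $h_-$ and $h_+$ be the solutions of $h''=\mu h$ with $h_-(0)=h_+(\rho)=1$ and $h_-(\rho)=h_+(0)=0$. Put
$$
A:=-h_-'(0),\qquad A':=h_+'(\rho),\qquad c:=h_+'(0)=-h_-'(\rho).
$$
For $y\in[0,\rho]$ and a positive function $g$, we write $r:=\int_0^y 1/g$, $r':=\int_y^\rho1/g$ and $\ell:=r+r'$.

We use three families of measures. The formulas \eqref{eq:P}--\eqref{eq:HW} are classical, see \cite{py} and \cite[Chapter XI]{ry}.

For $\kappa,a,a'\ge0$, let $P^\kappa_{a,a'}$ be the law of the sum of three independent bridges: a ${\rm BESQ}^0$ from $a$ to $0$, the time reversal of a ${\rm BESQ}^0$ from $a'$ to $0$, and a ${\rm BESQ}^{2\kappa}$ from $0$ to $0$. Let $\pi_y$ be the law of the local times of a Brownian motion started at $y$ and stopped when it leaves $(0,\rho)$, restricted to the event that it leaves through $0$. Then
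\begin{equation}\label{eq:P}
\widehat P^\kappa_{a,a'}=(c\rho)^\kappa\, e^{-\frac a2(A-\frac1\rho)-\frac{a'}2(A'-\frac1\rho)},\qquad \widehat\pi_y=h_-(y).
\end{equation}
For $\theta>-1$ and $a,a'>0$, let $\Pi^\theta_{a,a'}$ be the law of the ${\rm BESQ}^{2+2\theta}$ bridge from $a$ to $a'$, multiplied by the transition density and by $(a/a')^{\theta/2}$. Then
\begin{gather}
\widehat\Pi^\theta_{a,a'}=K\,I_\theta(c\sqrt{aa'}),\qquad K:=\tfrac c2\,e^{-(Aa+A'a')/2},\label{eq:Pi}\\
\Pi^\theta_{a,a'}=e^{-\theta^2\ell/2}\,\Pi^0_{a,a'}\quad\hbox{on positive functions.}\label{eq:HW}
\end{gather}
For $\theta\ge0$, the measure $\Pi^\theta_{a,a'}$ is carried by positive functions.

Fix $a,a'>0$. For $0<y<\rho$, let $H^\theta_y$ be obtained by concatenating $\Pi^{\theta+1}_{a,s}$ on $[0,y]$ with $\Pi^\theta_{s,a'}$ on $[y,\rho]$, and integrating against $\sqrt s\,\d s$. Put also $H^\theta_0:=\sqrt a\,\Pi^\theta_{a,a'}$ and $H_\rho^\theta:=\sqrt{a'}\,\Pi^{\theta+1}_{a,a'}$. Define $\bar H^\theta_y$ in the same way with the indices $\theta$ and $\theta+1$ exchanged. By \eqref{eq:HW}, on positive functions,
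\begin{equation}\label{eq:Hdens}
H^\theta_y(\d g)=\sqrt{g(y)}\;e^{-\frac{(\theta+1)^2}2r-\frac{\theta^2}2r'}\,\Pi^0_{a,a'}(\d g).
\end{equation}

\begin{lemma}\label{l:H}
For $\theta>-1$ and $y\in[0,\rho]$, with Bessel functions evaluated at $c\sqrt{aa'}$,
$$
\widehat H^\theta_y=K\big(\sqrt a\,h_-(y)I_\theta+\sqrt{a'}\,h_+(y)I_{\theta+1}\big).
$$
The same holds for $\bar H^\theta_y$ with $I_\theta$ and $I_{\theta+1}$ exchanged.
\end{lemma}

\noindent{\it Proof}. For $y\in\{0,\rho\}$ this is \eqref{eq:Pi}. Otherwise, give the index $1$ to the quantities attached to $[0,y]$ and the index $2$ to those of $[y,\rho]$. Let $D:=A_1'+A_2$. Matching derivatives at $y$ gives
$$
h_-(y)=\frac{c_1}D,\quad h_+(y)=\frac{c_2}D,\quad c=\frac{c_1c_2}D,\quad A=A_1-\frac{c_1^2}D,\quad A'=A_2'-\frac{c_2^2}D .
$$
Weber's integral \cite[\S10.43]{dlmf} reads
$$
\int_0^\infty e^{-Ds/2}I_\theta(p\sqrt s)I_\theta(q\sqrt s)\,\d s=\frac2De^{\frac{p^2+q^2}{2D}}I_\theta\Big(\frac{pq}D\Big).
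$$
Applying $\partial_p-\theta/p$ to both sides, we get
$$
\int_0^\infty \sqrt s\,e^{-Ds/2}I_{\theta+1}(p\sqrt s)I_\theta(q\sqrt s)\,\d s=\frac2De^{\frac{p^2+q^2}{2D}}\Big(\frac pDI_\theta+\frac qDI_{\theta+1}\Big)\Big(\frac{pq}D\Big).
$$
By \eqref{eq:Pi}, $\widehat H^\theta_y$ is this integral for $p=c_1\sqrt a$ and $q=c_2\sqrt{a'}$, multiplied by $\frac14c_1c_2e^{-(A_1a+A_2'a')/2}$. This gives the formula. The one for $\bar H^\theta_y$ follows by symmetry. $\Box$

\begin{proposition}\label{p:edge}
Let $\kappa\ge0$, $a,a'>0$ and $y\in[0,\rho]$. On positive functions,
$$
\sqrt a\,\frac{(aa')^{\frac{\kappa-1}2}}{(2\rho)^\kappa}\,e^{-\frac{a+a'}{2\rho}}\,\big(P^\kappa_{a,a'}*\pi_y\big)(\d g)=\sqrt{g(y)}\,\phi_\kappa(r,r')\,\Pi^0_{a,a'}(\d g).
$$
\end{proposition}

\noindent{\it Proof}. Suppose first that $\kappa>0$, and consider the signed measure
$$
m:=\sum_{j\ge0}(-1)^j\frac{\Gamma(\kappa+j)}{j!}\big(H_y^{\kappa+2j-1}-\bar H_y^{\kappa+2j}\big).
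$$
The series converges in total variation, by Lemma \ref{l:H} with $\mu=0$ and the bound $I_\theta(s)\le e^{s}(s/2)^\theta/\Gamma(\theta+1)$ for $\theta\ge0$. In its Laplace transform the terms containing $h_+$ cancel. We use the relation $I_{\theta-1}(s)-I_{\theta+1}(s)=\frac{2\theta}sI_\theta(s)$ and Neumann's expansion \cite[\S10.44]{dlmf},
$$
\sum_{j\ge0}(-1)^j\frac{(\kappa+2j)\Gamma(\kappa+j)}{j!}I_{\kappa+2j}(s)=(s/2)^\kappa .
$$
They give $\widehat m=K\sqrt a\,h_-(y)(c\sqrt{aa'}/2)^{\kappa-1}$. By \eqref{eq:P}, $m$ is therefore the left-hand side of the statement. By \eqref{eq:Hdens} and its analogue for $\bar H$, the restriction of $m$ to positive functions is the right-hand side.

As $\kappa\downarrow0$, $P^\kappa_{a,a'}\to P^0_{a,a'}$ weakly and $\phi_\kappa\to\phi_0$ locally uniformly. The case $\kappa=0$ follows by testing against bounded continuous functionals which vanish unless $\varepsilon\le g\le1/\varepsilon$. $\Box$

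\begin{lemma}\label{l:phi}
The function $\phi_\kappa$ is smooth on $\{r,r'\ge0,\ r+r'>0\}$, and it is positive when $r'>0$. On each compact subset, every derivative of $\phi_{\alpha+N}$ is $O(e^{-\varepsilon N^2})$ as $N\to\infty$, for some $\varepsilon>0$.
\end{lemma}

\noindent{\it Proof}. For $\kappa=\alpha+N$ and $n=N+2j\geq 2$, the $j$-th term of \eqref{eq:phi} and its derivatives are at most $e^{Cn\log n-(n-1)^2\ell/2}$ on compact sets. This gives the smoothness and the bound.

The measure $\Pi^0_{a,a'}$ charges every neighborhood of a positive continuous function with the prescribed end values. Hence $(r,r')$ has full support for $0<y<\rho$, and $\phi_\kappa\ge0$ by Proposition \ref{p:edge} and continuity. Termwise differentiation gives
$$
\partial_r\phi_\kappa=-\tfrac{\kappa^2}2\phi_\kappa+2\phi_{\kappa+2},\qquad w_\kappa'=-\tfrac{(\kappa-1)^2}2w_\kappa+2w_{\kappa+2}.
$$
So $e^{(\kappa-1)^2\ell/2}w_\kappa(\ell)$ is nonnegative and nondecreasing. It is analytic, and positive for large $\ell$, hence positive on $(0,\infty)$. Finally $\phi_\kappa(r,r')\ge e^{-\kappa^2r/2}w_\kappa(r')$. $\Box$

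\begin{lemma}\label{l:ray}
Let $a>0$, and let $g$ have law $P^\alpha_{a,a'}$. Almost surely, if $g$ has a first zero $z_0\in(0,\rho]$, then $\int_0^{z_0}1/g=\infty$.
\end{lemma}

\noindent{\it Proof}. The reversed ${\rm BESQ}^0$ bridge stays positive once it has left $0$. So $g$ coincides on $[0,z_0]$ with the sum of the two other terms, a ${\rm BESQ}^\delta$ bridge from $a$ to $0$. This bridge can be written $(1-y/\rho)^2\,\tilde g(y/(1-y/\rho))$ with $\tilde g$ a ${\rm BESQ}^\delta_a$. The integral then becomes $\int1/\tilde g$, taken up to the first zero of $\tilde g$ (possibly infinite). In this clock $\log\tilde g$ is a Brownian motion with drift, and the clock is infinite by Lamperti's representation. $\Box$

\bigskip
{\bf Remark}. For $\kappa>0$, the series $w_\kappa(\ell)e^{(\kappa-1)^2\ell/2}/\Gamma(\kappa)$ is known from the theory of lines of descent \cite{tavare}. In the terminology of \cite{ahs}, it is the probability that a ${\rm Jacobi}(0,2\kappa)$ process started at $1$ has hit $0$ by time $\ell$. We will not use this.

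\section{Disintegration with respect to the occupation field}\label{s:disintegration}

\subsection{The skeleton}

The {\it trace} on $V$ of a path or a loop is its sequence of visits to vertices, with the local time spent at each visit; a visit ends when another vertex is reached. Of the loops which meet only one vertex $v$, we keep only their total local time at $v$. We use the following decomposition, see \cite{lejan} and \cite[Section 2]{lupu16}.

\begin{enumerate}[(a)]
\item The trace of Brownian motion is the Markov chain which jumps along $e$ at rate $1/(2\rho_e)$ and is killed at rate $k_v$. The traces of the loops form the loop soup of this chain.
\item Given the traces, the restrictions of $f$ to the edges are independent. On $e=(v,v')$ the law is $P^{\alpha+N_e}_{f(v),f(v')}$. Indeed the excursions from the two ends give the two ${\rm BESQ}^0$ bridges, the loops inside $e$ give dimension $2\alpha$, and each crossing adds $2$.
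\end{enumerate}

Let $q_v:=k_v+\sum_{e\ni v}1/(2\rho_e)$. In (a), the numbers $n_\gamma$ are independent Poisson variables. The mean of $n_\gamma$ is $\alpha/J_\gamma$ times the product of the transition probabilities along $\gamma$. Each visit to $v$ lasts an exponential time of rate $q_v$, and the loops meeting only $v$ add a gamma variable of shape $\alpha_v$ and rate $q_v$. At $o$, the holding times sum to $b$. Hence the joint law of $\omega$ and of the values $a_v=f(v)$ is
\begin{equation}\label{eq:discrete}
C\,\chi(\omega)\prod_{e}(2\rho_e)^{-N_e}\prod_v\frac{a_v^{\alpha_v+N_v-1}e^{-q_va_v}}{\Gamma(\alpha_v+N_v)}\prod_{v}\d a_v .
\end{equation}
In setting (P), $a_o=b$, there is no factor $\d a_o$, and we have not divided by the probability of survival. The constant $C$ then does not depend on the starting point. A vertex with $k_v=\infty$ or $\alpha_v+N_v=0$ has $a_v=0$ and is left out of the products.

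In setting (P) we also let $X$ start from a point $y$ inside an edge. The skeleton is then read from the first vertex that $X$ hits. We write $m_y$ for the law of $f$, again restricted to the event of survival and not normalized.

For a vertex $v$, let $Z(v):=\sum_{\omega:v\to o}W(\omega)$, the sum being over the skeletons in $(V_f,E_f)$ whose walk starts at $v$. Let $y$ be a point of $e=(v,v')\in E_f$, and let $r$ and $r'$ be the integrals of $1/f$ from $y$ to $v$ and to $v'$. We set
\begin{equation}\label{eq:Z}
Z(y):=\sum_{\omega:v\to o}W(\omega)\frac{\phi_{\alpha+N_e}(r,r')}{w_{\alpha+N_e}(\ell_e)}+\sum_{\omega:v'\to o}W(\omega)\frac{\phi_{\alpha+N_e}(r',r)}{w_{\alpha+N_e}(\ell_e)} .
\end{equation}
We write $Z(y,f)$ when the field has to be specified.

The sum $\sum_\omega\chi(\omega)\varepsilon^{\sum_eN_e}$ is finite for small $\varepsilon$, and $1/\Gamma$ is bounded on $[0,\infty)$. By Lemma \ref{l:phi}, $Z$ is therefore a smooth function of $r$ and of the lengths, up to the ends of $e$, where it equals $Z(v)$ and $Z(v')$. The weight $W$ factorizes over the components of $(V_f,E_f)$. The factor of $Z$ coming from the component of $o$ is positive at every point of that component, as one sees by taking a walk which visits all its vertices.

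\begin{proposition}\label{p:density}
Fix $V'\subset V$ and $E'\subset E$, and consider only fields with $V_f=V'$ and $E_f=E'$. In setting {\rm (P)}, there is a $\sigma$-finite measure $\mathfrak n$ such that, for every $y$ in $V'$ or in an edge of $E'$,
\begin{equation}\label{eq:density}
m_y(\d f)=\sqrt{f(y)}\,Z(y,f)\,\mathfrak n(\d f).
\end{equation}
Each term of $Z$ gives the contribution of the corresponding skeleton. For each $e=(v,v')\in E'$, we have $\mathfrak n(\d f)=\mathfrak n_e(\d f|_{\G\setminus e})\,\Pi^0_{f(v),f(v')}(\d f|_e)$ with $\mathfrak n_e$ $\sigma$-finite. In setting {\rm (S)}, the law of $(\omega,f)$ is of the form $W(\omega)\,\mathfrak n(\d f)$.
\end{proposition}

\noindent{\it Proof}. A crossing leaves positive local time on the whole closed edge, so $N_e=0$ for $e\notin E'$. Suppose that the walk starts at a vertex $x$. Then $2N_v=\sum_{e\ni v}N_e+\one_{\{v=x\}}+\one_{\{v=o\}}$, and therefore
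$$
\prod_e(2\rho_e)^{-N_e}\prod_va_v^{N_v}=\sqrt{a_xb}\prod_{e=(v,v')\in E'}\Big(\frac{\sqrt{a_va_{v'}}}{2\rho_e}\Big)^{N_e}.
$$
For $e\in E'$, Proposition \ref{p:edge} with $y=0$ shows that, on positive functions,
$$
\Big(\frac{\sqrt{a_va_{v'}}}{2\rho_e}\Big)^{N_e}P^{\alpha+N_e}_{a_v,a_{v'}}=\zeta_e\,w_{\alpha+N_e}(\ell_e)\,\Pi^0_{a_v,a_{v'}},
$$
where $\zeta_e:=(2\rho_e)^\alpha(a_va_{v'})^{\frac{1-\alpha}2}e^{(a_v+a_{v'})/2\rho_e}$ does not depend on $N_e$. Multiply \eqref{eq:discrete} by the laws given in (b). The result is $\sqrt{a_x}\,W(\omega)\,\mathfrak n(\d f)$, where
$$
\mathfrak n:=C\sqrt b\prod_{v\in V'}a_v^{\alpha_v-1}e^{-q_va_v}\prod_{v\in V'\setminus\{o\}}\d a_v\prod_{e\in E'}\zeta_e\Pi^0_{a_v,a_{v'}}\prod_{e\notin E'}P^\alpha_{a_v,a_{v'}} ,
$$
the last factors being restricted to functions which have a zero. This measure depends neither on $\omega$ nor on $x$. Setting (S) is identical, without the factor $\sqrt{a_xb}$.

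Now let $y\in e=(v,v')\in E'$. By the strong Markov property, the contribution to $m_y$ of the event that $X$ leaves $e$ through $v$ is $m_v$ convolved on $e$ with $\pi_y$. Use Proposition \ref{p:edge} at the point $y$ for this edge. It replaces $\sqrt{a_v}\,w_{\alpha+N_e}(\ell_e)$ by $\sqrt{f(y)}\,\phi_{\alpha+N_e}(r,r')$, which gives the first sum in \eqref{eq:Z}. The exit through $v'$ gives the second. $\Box$

\begin{theorem}\label{t:skeleton}
In both settings, conditionally on $f$, the skeleton has the law proportional to \eqref{eq:W} on the skeletons of $(V_f,E_f)$. For $v\in V_f$, list the local times of the $N_v$ visits to $v$, then that of the loops meeting no other vertex, and divide by $f(v)$. Given $f$ and the skeleton, these vectors are independent with ${\rm Dirichlet}(1,\dots,1,\alpha_v)$ laws.
\end{theorem}

\noindent{\it Proof}. The first statement is contained in Proposition \ref{p:density}. By (a), the second holds given $\omega$ and $(f(v))_{v\in V}$. By (b), the rest of $f$ depends on the traces only through these variables. $\Box$

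\subsection{The burglars}

We call {\it network} a rooted connected metric graph with finitely many vertices, finitely many edges of finite length, and finitely many rays (infinite edges with one end). In setting (S), let $o$ be any vertex with $k_o<\infty$. By (b) and Lemma \ref{l:ray}, $\N_f$ is a network. Its finite edges belong to $E_f$, and its rays are the initial parts of the other edges, up to the first zero of $f$.

Suppose that $\delta>0$. A path or a loop has positive local time on its range, except at finitely many points. At these points the field of the rest of the soup is almost surely positive. So $X$ and the loops meeting $\N_f$ stay in compact subsets of $\N_f$, and the burglars are well defined. Their local times in $\N_f$ are the original ones divided by $f$, by the change of variables of \cite[Proposition 3.4]{ahs}.

\begin{theorem}\label{t:burglar}
Let $\delta>0$. The conditional law of the burglars given $f$ is a function of $\delta$ and of the network $\N_f$ with its marked vertices. In particular, the burglars are independent of $f$ given $\N_f$.
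\end{theorem}

\noindent{\it Proof}. Theorem \ref{t:skeleton} applies to $V\cup\{z_1,\dots,z_n\}$ for any fixed points $z_i$. By Fubini's theorem, for almost every $f$, it gives the conditional law of the traces for Lebesgue-almost every choice of these points. Given $f$, sample $z_1,z_2,\dots$ independently from a probability with positive density on $\N_f$, chosen as a function of $\N_f$ only. The factor of \eqref{eq:W} coming from the component of $o$ involves only distances in $\N_f$. Hence the joint law of the points and of the traces in $\N_f$, with holding times divided by $f$, depends only on $\N_f$.

These traces are consistent as $n$ grows, and they determine the burglars. Indeed the $z_i$ are dense, so each loop eventually meets two of them. The order of the visits gives the trajectory. Its clock is the integral of its continuous local times, which is a limit of Riemann sums of holding times. $\Box$

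\bigskip
{\bf Remarks}. (i) For $\delta=0$ the path reaches the ends of the rays, where the clock diverges. The proof still shows that the law of the normalized traces depends only on $\N_f$.

(ii) On an infinite graph, Theorems \ref{t:skeleton} and \ref{t:burglar} hold for each bounded component of $\{f>0\}$. It suffices to condition on the loops which leave a large compact subgraph. The other loops form a soup with $k=\infty$ on its boundary.

(iii) In setting (S), given $f(o)=b$, the loops through $o$ are obtained by cutting the path of setting (P), started at $o$, along an independent Poisson--Dirichlet partition of its local time at $o$; see \cite[Proposition 3.7]{lst19}. The other loops form a soup with $k_o=\infty$. Applied to a dense sequence of roots, the results below therefore describe all the loops.

\section{The Bass--Burdzy flow on a network}\label{s:particle}

On a network, $Z$ is defined by \eqref{eq:Z} using the finite edges and their lengths. Consider a point of an edge or ray $e$, at distance $r$ along $e$ from an end $v$. We put
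$$
\beta:=\tfrac12+\partial_r\log Z\ \hbox{ on a finite edge},\qquad \beta:=1-\tfrac\delta2\ \hbox{ on a ray},
$$
the derivative being taken with all lengths fixed. The {\it star} of $v$ consists of $v$ and of the edges and rays attached to it.

\begin{definition}\label{d:particle}
A Bass--Burdzy particle is a continuous process $(\ell(u),\xi_u)_{u\ge0}$, where $\xi_u$ is a point of the network with edge lengths $\ell(u)$, with the following properties.
\begin{enumerate}[(i)]
\item It spends no time at vertices, and $\ell_e(u)=\ell_e(0)+\int_0^u\one_{\{\xi_s\in e\}}\d s$.
\item For each vertex $v$ there is a continuous nondecreasing process $\Lambda^v$, started at $0$, which grows only when $\xi=v$. For $e$ attached to $v$, let $r^e_u$ be the distance from $v$ to $\xi_u$ if $\xi_u\in e$, and $0$ otherwise. From any stopping time, and as long as $\xi$ stays in the star of $v$, the processes
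\begin{equation}\label{eq:mp}
r_u^e-\int_0^u\one_{\{\xi_s\in e\}}\beta_s\,\d s-\tfrac12\Lambda^v_u
\end{equation}
are orthogonal local martingales with brackets $\int_0^u\one_{\{\xi_s\in e\}}\d s$.
\end{enumerate}
\end{definition}

The particle exists and is unique in law, from any initial state. Indeed, without the drift, (i) and (ii) characterize Walsh's Brownian motion with equal weights in the star \cite[Section 3]{bpy}. The lengths are functionals of the path, and they stay in a compact set on bounded time intervals. So $\beta$ is bounded there, and Girsanov's theorem applies. One restarts each time another vertex is reached. This cannot happen infinitely often in bounded time, since lengths only increase.

Identify the points of $e$ with their distances to an end $v$. The {\it Bass--Burdzy flow} driven by $\xi$ fixes the vertices, and is defined on $e$ by
\begin{equation}\label{eq:flow}
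\Psi_u(p)=p+\int_0^u\one_{\{\xi_s\in e,\ r^e_s<\Psi_s(p)\}}\d s .
\end{equation}
For the particles that we meet, Theorem \ref{t:flow} will show that this equation has a unique solution. In two cases the drift is constant.

\begin{lemma}\label{l:drift}
{\rm (i)} Let $e$ be a finite edge whose removal disconnects the network, and measure $r$ from the end $v$ on the side of $o$. Then $\beta=1-\frac\delta2$ on $e$.

{\rm (ii)} If $\delta=1$, then $Z(y)=Z(o)$ for every vertex or point of a finite edge $y$.
\end{lemma}

\noindent{\it Proof}. Take for $\G$ the finite part of the network, with $k=0$. We compare \eqref{eq:density} with classical formulas on positive fields. Under $\mathfrak n$, the lengths and $r$ have full support. So an identity for $Z$ which holds almost everywhere holds everywhere, by continuity.

(i) Condition on the field on the side of $o$. By the Ray--Knight theorems and additivity (see \cite{lupu18} for the soup), the field along $e$ is a ${\rm BESQ}^\delta$ under $m_v$. Under $m_y$ its dimension is $\delta+2$ between $v$ and $y$, and $\delta$ afterwards. Given its value at the other end of $e$, the remaining field has the same law in both cases. By \eqref{eq:HW}, $\d m_y/\d m_v=\sqrt{f(y)/f(v)}\,e^{-(\delta-1)r/2}$. Hence $Z(y)=e^{-(\delta-1)r/2}Z(v)$.

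(ii) Let $\varphi$ be the Gaussian free field on $\G$, locally a standard Brownian motion, with $\varphi(o)=\sqrt b$. By the isomorphism theorems \cite{lejan,lupu16}, $m_o$ is the law of $\varphi^2$. Let $h(y):=\e_y[\exp(-\frac12\int\mu(X_s)\d s)]$, the integral being taken up to the hitting time of $o$. Then $\widehat m_y=h(y)\widehat m_o$. Weighting $\varphi$ by $\exp(-\frac12\int\varphi^2\mu)$ changes its mean to $\sqrt b\,h$. Hence $m_y(\d f)=\e[\varphi(y);\varphi^2\in\d f]/\sqrt b$. When $f>0$ we have $\varphi=\sqrt f$, so $Z(y)=Z(o)$. $\Box$

\bigskip
{\bf Remarks}. (i) On a tree, inside an edge, $R_u:=\Psi_u(p)-r_u$ is a Brownian motion with drift $\frac\delta2-1$ when negative and $\frac\delta2$ when positive. This is the flow of \cite[Theorem III]{ahs}.

(ii) Let $\G$ be a circle, let $\delta>0$, and let $r,r'$ be the lengths of the two arcs from $y$ to $o$. The number $N$ of full turns is Poisson, so the proof of Proposition \ref{p:density} gives $Z\propto\sum_N\frac{2^N}{N!}(\phi_{\alpha+N}(r,r')+\phi_{\alpha+N}(r',r))$. Collecting terms,
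$$
Z\propto\sum_{n\ge0}\binom{n+\delta-2}{n}\Big(e^{-\frac{(\alpha+n)^2r+(\alpha+n-1)^2r'}2}+e^{-\frac{(\alpha+n-1)^2r+(\alpha+n)^2r'}2}\Big).
$$
For $\delta=2$ this is a theta function, and the drift is not constant.

\section{The driving process and proof of Theorem III}\label{s:link}

From now on we are in setting (P). Let $(\F_t)$ be the usual augmentation of the filtration generated by $f$ and by $X$ stopped at $\tau$. The Markov property of $X$ has the following consequence: given the path up to a time $t<\tau$, the future path and $\lambda_t$ are again as in setting (P), started from $X_t$ and with $b-L(t,o)$ in place of $b$.

Let $S<\tau$ be an $(\F_t)$-stopping time with $\lambda_S(X_S)>0$, for instance $S=0$. We set
$$
\sigma:=\inf\{t>S:\lambda_t(X_t)=0\},\qquad U(t):=\int_S^t\frac{\d s}{\lambda_s(X_s)^2}.
$$
A new zero of $\lambda_t$ can appear only at $X_t$. So the zero set of $\lambda_t$ is constant on $[S,\sigma)$, and the networks $\N_t:=\N_{\lambda_t}$ differ only by their lengths. The set of times with $\lambda_t(X_t)>0$ is open, so the same remark applies from a rational time just before $S$ when $S>0$. Hence $\N_S$ is indeed a network, and it contains $X_S$. For a segment $I$ in $\N_S$, the occupation times formula gives
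\begin{equation}\label{eq:stretch}
\int_I\frac{\d z}{\lambda_t(z)}-\int_I\frac{\d z}{\lambda_S(z)}=\int_I\d z\int_S^t\frac{L(\d s,z)}{\lambda_s(z)^2}=\int_S^t\one_{\{X_s\in I\}}\d U(s).
\end{equation}
When $X_t$ is in an edge $e=(v,v')$, we write $r_t$, $r_t'$ and $\beta_t$ for the quantities attached to the point $X_t$ of $\N_t$.

\subsection{Inside an edge}

\begin{proposition}\label{p:inside}
Let $X$ start from $y\in e$, take $S=0$, and let $T$ be the exit time from $e$. On the event $\{e\in E_f\}$, the process $r_t-\int_0^t\beta_s\,\d U(s)$ is a continuous local martingale on $[0,T\wedge\sigma)$, with bracket $U$. Moreover $U(\sigma)=\infty$ if $\sigma<T$.
\end{proposition}

\noindent{\it Proof}. Up to time $T$, the field $\lambda_t$ does not change outside $e$. Fix $V'$ and $E'\ni e$ for which $Z>0$ on $\bar e$. Fix a set $O$ of fields on $\G\setminus e$ compatible with $(V',E')$, such that $\mathfrak n_e(O)<\infty$ and the values at $v,v'$ lie in a compact subset of $(0,\infty)$. Countably many such choices cover the event $\{e\in E_f\}$ almost surely. For $\theta\ge0$ and $t\le T$, set
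$$
M^\theta_t:=\one_{\{f|_{\G\setminus e}\in O\}}\one_{\{\lambda_t>0\text{ on }\bar e\}}\,\frac{\exp\big(-\frac{(\theta+1)^2}2r_t-\frac{\theta^2}2r_t'\big)}{Z(X_t,\lambda_t)} .
$$
We claim that $M^\theta_{\cdot\wedge T}$ is a martingale. Let $s\le t$. Let $F$ be a bounded functional of the path up to $s\wedge T$, let $\Phi$ be a bounded function of $f|_{\G\setminus e}$, and let $\mu$ be as in Section \ref{s:bridges}. Recall that $f=L(t\wedge T,\cdot)+\lambda_{t\wedge T}$, and that $H^\theta$ is carried by positive functions. By the Markov property, \eqref{eq:density} and \eqref{eq:Hdens},
$$
\e\Big[M^\theta_{t\wedge T}\,F\,\Phi\, e^{-\frac12\int_ef\mu}\Big]=C'\,\e_y\Big[F\,e^{-\frac12\int_0^{t\wedge T}\mu(X_{s'})\d s'}\int_O\Phi\,\widehat H^\theta_{X_{t\wedge T}}\,\d\mathfrak n_e\Big].
$$
Here $\e_y$ refers to an ordinary Brownian motion, and $1/C'$ is the probability of survival. By Lemma \ref{l:H}, the last integral is a fixed linear combination of $h_-$ and $h_+$, evaluated at $X_{t\wedge T}$. Since $h_\pm''=\mu h_\pm$, the right-hand side does not depend on $t\ge s$. The claim follows by a monotone class argument. The martingale is right-continuous.

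We now work on the event $\{M_0^0>0\}$. On $[0,T\wedge\sigma)$, the $M^\theta$ are positive and continuous, and
$$
M^\theta_t=M^0_t\exp\big(-\theta r_t-\tfrac{\theta^2}2\ell_e(t)\big),\qquad \d\ell_e=\d U .
$$
Thus $r$ is a continuous semimartingale. Write $r=r_0+N+Q$, with $N$ a local martingale and $Q$ of finite variation. As $M^0=e^{-r/2}/Z$, It\^o's formula gives $\d M^0/M^0=-\beta\,\d N$. The finite variation part of $\d M^\theta/M^\theta$ is then
$$
-\theta\big(\d Q-\beta\,\d\langle N\rangle\big)+\tfrac{\theta^2}2\big(\d\langle N\rangle-\d U\big).
$$
It vanishes for $\theta=1$ and $\theta=2$. Hence $\langle N\rangle=U$ and $\d Q=\beta\,\d U$.

Finally let $\sigma_n:=\inf\{t:\min_{\bar e}\lambda_t\le1/n\}$, and fix $t$. The event $\bigcap_n\{\sigma_n<T\wedge t\}$ contains $\{\sigma<T\wedge t\}$, and $M^0_{T\wedge t}=0$ on it. It belongs to $\bigvee_n\F_{\sigma_n\wedge T\wedge t}$. By optional stopping and martingale convergence, $M^0_{\sigma_n}\to0$ on this event. But $e^{-r/2}/Z$ is bounded below as long as $\ell_e$ stays bounded. So $U(\sigma)=\infty$ on $\{\sigma<T\}$. $\Box$

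\begin{corollary}\label{c:inside}
Suppose that $X_S$ lies in an edge or a ray of $\N_S$. Until $\sigma$ or the exit from it, $r_t-\int_S^t\beta_s\,\d U(s)$ is a continuous local martingale with bracket $U$.
\end{corollary}

\noindent{\it Proof}. By the Markov property, Proposition \ref{p:inside} holds from any rational time. On a ray attached to $v$, declare a further point $z$ of the ray to be a vertex, with $z$ in a fixed countable dense set. Then $(v,z)$ is a finite edge which separates $z$ from $o$, and the drift is $1-\frac\delta2$ by Lemma \ref{l:drift} (i). The countably many stochastic intervals so obtained cover the time interval of the statement, and the result follows by localization. $\Box$

\subsection{At a vertex}

For a vertex $v$ of $\N_S$, let
\begin{equation}\label{eq:Lambda}
\Lambda^v_t:=\log\frac{\lambda_S(v)}{\lambda_t(v)}=\int_S^t\frac{L(\d s,v)}{\lambda_s(v)} .
\end{equation}
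For $e$ attached to $v$, define $r^e_t$ from the point $X_t$ of $\N_t$ as in Definition \ref{d:particle}.

\begin{proposition}\label{p:vertex}
Suppose that $X_S$ is in the star of $v$. Until $\sigma$ or the exit from the star, the processes $r^e_t-\int_S^t\one_{\{X_s\in e\}}\beta_s\,\d U(s)-\frac12\Lambda^v_t$ are orthogonal local martingales, with brackets $\int_S^t\one_{\{X_s\in e\}}\d U(s)$.
\end{proposition}

\noindent{\it Proof}. Let $g_\varepsilon$ vanish on $[0,\varepsilon]$ and satisfy $g_\varepsilon''=\varepsilon^{-1}\one_{(\varepsilon,2\varepsilon)}$. Apply Corollary \ref{c:inside} and It\^o's formula during each passage of $r^e$ from $[\varepsilon,\infty)$ down to $\varepsilon/2$. We find that
$$
g_\varepsilon(r_t^e)-\int_S^tg_\varepsilon'(r^e_s)\beta_s\,\d U(s)-\frac1{2\varepsilon}\int_S^t\one_{\{\varepsilon<r^e_s<2\varepsilon\}}\d U(s)
$$
is a local martingale with bracket $\int g_\varepsilon'(r^e)^2\d U$. For different $e$ these brackets are mutually singular, so the local martingales are orthogonal. As $\varepsilon\to0$, $g_\varepsilon(r)\to r$ and $g_\varepsilon'\to\one_{(0,\infty)}$ boundedly. So the local martingales converge after localization, and it remains to identify the limit of the last term.

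Denote by $v+z$ the point of $e$ at distance $z$ from $v$ in $\G$. By the occupation times formula, $\varepsilon^{-1}\int_S^t\one_{\{\varepsilon<r^e_s<2\varepsilon\}}\d U(s)$ equals
$$
\int_0^\infty\d z\int_S^t\one\Big\{1<\frac1\varepsilon\int_0^{\varepsilon z}\frac{\d z'}{\lambda_s(v+z')}<2\Big\}\frac{L(\d s,v+\varepsilon z)}{\lambda_s(v+\varepsilon z)^2}.
$$
Only a bounded range of $z$ contributes. By the joint continuity of local times, $L(\d s,v+\varepsilon z)$ converges weakly to $L(\d s,v)$. The latter measure does not charge the level sets of $\lambda_\cdot(v)$. Hence the limit is
$$
\int_S^t\frac{L(\d s,v)}{\lambda_s(v)^2}\int_0^\infty\one_{\{\lambda_s(v)<z<2\lambda_s(v)\}}\d z=\Lambda^v_t . \qquad\Box
$$

\subsection{The flow}

\begin{theorem}\label{t:flow}
Let $\delta\ge0$. Almost surely $U(\sigma)=\infty$. For $u=U(t)$, let $\xi_u$ be the point $X_t$ of $\N_t$. Conditionally on $\F_S$, $\xi$ is the Bass--Burdzy particle started from the point $X_S$ of $\N_S$. Equation \eqref{eq:flow} has a unique solution, and $\Psi_u$ is the natural map from $\N_S$ onto $\N_t$. Consequently, identifying $\N_S$ with a subset of $\G$,
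\begin{equation}\label{eq:inverse}
X_t=\Psi_u^{-1}(\xi_u),\qquad \lambda_t=\lambda_S/\Psi_u',\qquad \d t=\lambda_t(X_t)^2\,\d u .
\end{equation}
If $\delta\ge2$, then $\sigma=\tau$.
\end{theorem}

\noindent{\it Proof}. Suppose that $U(\sigma)<\infty$. Then $\beta$ is bounded, and the local martingales of Corollary \ref{c:inside} and Proposition \ref{p:vertex} converge at $\sigma$. Let $z:=X_\sigma$. There are three cases.

If $\lambda_S(z)>0$ and $z$ is not a vertex, apply Proposition \ref{p:inside} to a small segment around $z$, with its ends declared vertices, from a rational time close to $\sigma$. It gives $U(\sigma)=\infty$.

If $z$ is a vertex of $\N_S$, then $\Lambda^z_t\to\infty$. By \eqref{eq:stretch}, the $r^e_t$ stay bounded. This contradicts Proposition \ref{p:vertex}.

If $\lambda_S(z)=0$, then $X$ converges to the far end of a ray. So $r_t\ge\int_v^{X_t}1/\lambda_S\to\infty$, which contradicts Corollary \ref{c:inside}.

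Therefore $U(\sigma)=\infty$. By \eqref{eq:stretch} and Proposition \ref{p:vertex}, $\xi$ satisfies Definition \ref{d:particle} in the time-changed filtration. Uniqueness in law gives its conditional distribution.

For $y$ in an edge or ray attached to $v$, and $p=\int_v^y1/\lambda_S$, put $\Psi_u(p):=\int_v^y1/\lambda_t$. By \eqref{eq:stretch}, this solves \eqref{eq:flow}. It is continuous in $p$, and \eqref{eq:inverse} holds. The integrand in \eqref{eq:flow} is nondecreasing in the unknown, so a positive gap between two solutions cannot decrease. Any solution started at $p$ thus stays between $\Psi(p-\varepsilon)$ and $\Psi(p+\varepsilon)$, and so equals $\Psi(p)$.

If $\delta\ge2$, the field of the soup is positive on the range of $X$ except at $o$, so $\sigma=\tau$. $\Box$

\section{Beyond the exhaustion time}\label{s:restart}

Let $\delta<2$. The set of exhaustion times is closed. It has Lebesgue measure
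$$
\int_\G\d z\int_0^\tau\one_{\{\lambda_s(z)=0\}}L(\d s,z)=0,
$$
and Theorem \ref{t:flow} applies from any stopping time outside it. It remains to explain how the flows fit together. With $S$ and $\sigma$ as above, let $S'$ be the first time after $\sigma$ at which $X$ visits a vertex where the remaining field is positive.

\begin{theorem}\label{t:restart}
Almost surely, exactly one of the following holds for the particle started at time $S$.
\begin{enumerate}[(a)]
\item It eventually stays in a finite edge $e$. This edge is then replaced by two rays. If $\delta\neq1$, the distances from $\xi_u$ to the two ends of $e$, divided by $u$, converge to $1-\frac\delta2$ and $\frac\delta2$, and $X_{S'}$ is the end corresponding to $1-\frac\delta2$. If $\delta=1$, then given $\F_S$ and the particle, $X_{S'}$ is uniform among the ends of $e$ which are still connected to $o$.
\item It eventually stays in a ray. Then $X_{S'}$ is the vertex of this ray.
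\item $\Lambda^v_\infty=\infty$ for some vertex $v$. If $v=o$, then $\sigma=\tau$. Otherwise $\delta=0$, and exactly one finite edge is attached to $v$. Then $X_{S'}$ is its other end, this edge becomes a ray, and $v$ is removed.
\end{enumerate}
The other lengths, and the remaining field at the vertices, do not change between $\sigma$ and $S'$. The times $S,S',S'',\dots$ can accumulate only when the field at a vertex is used up, and rule {\rm (c)} then applies again.

Started from $S=0$, these rules generate the trace on $V$ of the whole path. As $V$ may contain any finite set, they determine the conditional law of $X$ given $f$.
\end{theorem}

\noindent{\it Proof}. The point $X_\sigma$ lies in a finite edge, or in a ray or at its far end, or at a vertex of $\N_S$. By \eqref{eq:Lambda}, these are the cases (a), (b) and (c). We use two facts on Brownian local time. A path which crosses a point accumulates local time there, so $X$ never crosses a zero of the remaining field. Also, the set of visits to a fixed vertex $v$ is the support of $L(\d s,v)$. They give (b). In all three cases $X$ stays in one edge between $\sigma$ and $S'$, so nothing else changes.

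\medskip
We prove (c). If the field at $o$ is used up, we are at time $\tau$. If the field at $v\ne o$ is used up at time $\sigma$, then $\delta=0$, because otherwise the soup has positive local time at $v$. Thus $\sigma$ is the last visit to $v$. The path leaves along some edge and must cross it to reach $o$, so this edge was finite at all earlier times. In any other edge attached to $v$, the points close to $v$ are not visited after $\sigma$. The remaining field vanished there strictly before $\sigma$, so this edge was no longer finite.

Suppose next that restarting times $S_n$ increase to $S_\infty$. By continuity, $X_{S_n}$ is eventually a fixed vertex $v$, and $\lambda_{S_\infty}(v)=0<\lambda_{S_n}(v)$. The preceding argument applies at $S_\infty$. There are therefore at most $|V|$ accumulations.

\medskip
We prove (a). By the Markov property at a rational time close to $\sigma$, we may work in the setting of Proposition \ref{p:inside}, on the event $\{\sigma<T\}$. Let ${\mathcal E}_v$ be the event that $X_T=v$ and that the skeleton does not use $e$. Define ${\mathcal E}_{v'}$ likewise. On $\{\sigma<T\}$ one of them occurs, since $\lambda_\sigma$ has a zero in $e$. Let $D_v$ be the value of $Z(v)$ for the graph $(V_f,E_f\setminus\{e\})$. By Proposition \ref{p:density} and the Markov property, for $t<T\wedge\sigma$,
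\begin{equation}\label{eq:side}
\p({\mathcal E}_v\,|\,\F_t)=D_v\,\phi_\alpha(r_t,r_t')/Z(X_t,\lambda_t).
\end{equation}
By Girsanov's theorem, conditioning on ${\mathcal E}_v$ replaces $Z$ by $\phi_\alpha(r,r')$ in the drift.

Let $s(y):=\sinh(\alpha y)/\alpha$, or $s(y):=y$ if $\alpha=0$. Factoring out the first term of \eqref{eq:phi}, with $\ell=r+r'$,
$$
\phi_\alpha(r,r')=2\Gamma(\alpha+1)\,e^{-\frac{\alpha^2\ell}2-\frac{r'}2}\,s(r')\,\big(1+\eta(r',\ell)\big),
$$
where
$$
\eta(y,\ell):=\sum_{j\ge1}(-1)^j\frac{\Gamma(\alpha+j)}{j!\,\Gamma(\alpha+1)}\,\frac{\sinh((\alpha+2j)y)}{s(y)}\,e^{-2j(j+\alpha)\ell}.
$$
The ratio $\sinh((\alpha+2j)y)/s(y)$ and its derivative are bounded by $Cj^2e^{2jy}$, and by $Cj^2e^{2jy}/(1+y)$ when $\alpha=0$. Hence $\eta$ and $\partial_y\eta$ tend to $0$ as $\ell\to\infty$, uniformly in $y\in(0,\ell]$. So, conditionally on ${\mathcal E}_v$ and in the clock $u$,
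$$
\d r'_u=\d B_u+\Big(\frac{s'(r_u')}{s(r_u')}+o(1)\Big)\d u ,
$$
where $s'$ is the derivative of $s$. We have $s'/s\ge\alpha$, and $s'/s\to\alpha$ at infinity. The first fact gives $\liminf r'_u/u\ge\alpha$. The second, used after the last passage of $r'$ below a large level, gives $\limsup r_u'/u\le\alpha$. Thus $r'_u/u\to\alpha$ and $r_u/u\to1-\alpha$ on ${\mathcal E}_v\cap\{\sigma<T\}$. The limits are exchanged on ${\mathcal E}_{v'}$. This proves (a) for $\delta\ne1$.

If $\delta=1$, both distances tend to infinity, so $\phi_\alpha(r,r')/\phi_\alpha(r',r)\to1$. Letting $t\uparrow\sigma$ in \eqref{eq:side} gives $\p({\mathcal E}_v\,|\,\F_{\sigma-})=D_v/(D_v+D_{v'})$ on $\{\sigma<T\}$. Now $D_v=0$ if the removal of $e$ separates $v$ from $o$. If both ends remain connected to $o$, then $D_v=D_{v'}$ by Lemma \ref{l:drift} (ii).

\medskip
During each flow, the particle and \eqref{eq:Lambda} give the order of the visits to $V$ and the local times spent there. The rules give the next network and the next starting point, and Theorem \ref{t:flow} gives the law of the next particle. This generates the trace of $X$ on $V$. As in the proof of Theorem \ref{t:burglar}, the traces on an increasing sequence of finite sets with dense union determine $X$. $\Box$

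\end{document}
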